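\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\title{Translation-like actions between nilpotent groups of different growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
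\newtheorem{defn}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Cohen and Pengitore found an obstruction to translation-like actions between nilpotent groups of equal growth. We prove an obstruction which needs no assumption on growth: a Lipschitz injection forces a lower bound on the difference of the growth degrees, in terms of filling exponents. We also prove that a dual inequality is sufficient for a translation-like action. For example, every group of growth degree at most $2n$ acts translation-like on the Heisenberg group $H_{2n+1}$, and $2n$ is optimal. On the other hand, a nilpotent group may admit no Lipschitz injection into another whose growth degree and rank both exceed its own by an arbitrarily large amount.
\end{abstract}

\section{Introduction}
\subsection{Translation-like actions.}
Throughout, discrete groups are infinite and finitely generated, and carry left invariant word metrics.

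\begin{defn}[Whyte \cite{Whyte}]
An action of a group $\Ga$ on a group $\De$ is translation-like if all stabilizers are trivial and each element of $\Ga$ moves the points of $\De$ a bounded distance.
\end{defn}

A subgroup of $\De$ acts in this way, and any orbit of such an action gives a Lipschitz injection $\Ga\to\De$. If $\De$ is nilpotent, an injection forces $\Ga$ to have polynomial growth, so $\Ga$ is virtually nilpotent \cite{Gromov81}. We write $d(\Ga)$ for the degree of growth and $\rank(\Ga)$ for the Hirsch length. When $\Ga$ is torsion free and nilpotent, $\widehat\Ga$ denotes its Mal'tsev completion and $\Ga_\infty$ its asymptotic cone.

\paragraph{Earlier obstructions.} A Lipschitz injection $\Ga\to\De$ of nilpotent groups gives $d(\Ga)\le d(\De)$ by counting, and $\rank(\Ga)\le\rank(\De)$ by monotonicity of asymptotic dimension \cite{BST,Jiang}. The separation and Poincar\'e profiles are monotone too, but for these groups they depend only on the degree of growth \cite{HMT}. Our starting point is the following result.

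\begin{theorem}[Cohen--Pengitore \cite{CP}]\label{thm:CP}
Let $\Ga$ and $\De$ be torsion free nilpotent groups with $\Ga_\infty\not\cong\De_\infty$. If $\Ga$ admits a Lipschitz injection into $\De$, then $d(\De)-d(\Ga)\ge1$.
\end{theorem}

None of these results excludes a pair with $d(\Ga)<d(\De)$ and $\rank(\Ga)<\rank(\De)$. When the ranks differ by one, Bensaid, Genevois and Tessera \cite[Theorem 1.18]{BGT} estimate the distortion of a coarse embedding, should one exist. In the other direction, Assouad's theorem \cite{Assouad} gives a Lipschitz injection of any nilpotent group into some $\Z^N$.

\subsection{Nilpotent groups of different growth.}
We say that $(a_k)$ are \emph{filling exponents} for a nilpotent Lie group if any $k+1$ points at mutual distance at most $R$ span a $k$-simplex of volume $O(R^{a_k})$, compatibly with faces and translations (Definition \ref{def:filling}). For $\R^m$ we may take $a_k=k$. Lemma \ref{lem:exponents} gives explicit values for every group. Our first main theorem bounds the difference in Theorem \ref{thm:CP} from below by a quantity which can be arbitrarily large.

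\begin{theorem}\label{thm:gap}
Let $f:\Ga\to\De$ be a Lipschitz injection of torsion free nilpotent groups, and put $h=\rank(\De)$. Let $\La\le\Ga$ be an undistorted subgroup, for instance $\Ga$ itself. If $(a_k)$ and $(b_k)$ are filling exponents for $\widehat\La$ and $\widehat\De$, then
$$d(\De)-d(\Ga)\ \ge\ d(\La)\left(\frac{d(\De)-b_{h-k}}{a_k}-1\right)\qquad\text{for }1\le k\le\rank(\La).$$
\end{theorem}

The proof uses only that $f$ has fibers of bounded cardinality, so it applies to coarse embeddings as well. For $\La=\Ga$ the conclusion reads
\begin{equation}\label{eq:necessary}
\frac{a_k}{d(\Ga)}\ \ge\ 1-\frac{b_{h-k}}{d(\De)}.
\end{equation}
Our second main theorem says that an inequality of the same shape produces an action.

\begin{theorem}\label{thm:action}
Let $\De$ be a torsion free nilpotent group and let $(b_k)$ be filling exponents for $\De_\infty$. Let $\Ga$ be a group of polynomial growth with $\rank(\Ga)\le\rank(\De)$. If
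$$\frac{k}{d(\Ga)}\ >\ \frac{b_k}{d(\De)}\qquad\text{for }1\le k\le\rank(\Ga),$$
then $\Ga$ acts translation-like on $\De$.
\end{theorem}

If $\Ga$ is abelian, $\widehat\De$ is Carnot and $b_k+b_{h-k}=d(\De)$ for all $k$, then the necessary condition and the sufficient condition differ only in the case of equality. This happens for the integral Heisenberg group $H_{2n+1}$, which has rank $2n+1$ and degree $2n+2$.

\begin{corollary}\label{cor:heis}
Let $\Ga$ have polynomial growth.
\begin{enumerate}
\item If $d(\Ga)\le 2n$, then $\Ga$ acts translation-like on $H_{2n+1}$.
\item Suppose $d(\Ga)=2n+1$. If $\rank(\Ga)\le n$, then $\Ga$ acts translation-like on $H_{2n+1}$. If $\Ga$ contains an undistorted $\Z^{n+2}$, then it has no Lipschitz injection into $H_{2n+1}$.
\end{enumerate}
In particular, $\Z^k$ acts translation-like on $H_{2n+1}$ if and only if $k\le 2n$.
\end{corollary}

Subgroups account only for $k\le n+1$. Note also that $H_7\times\Z$ and $H_3\times\Z^5$ both have rank $8$ and degree $9$. The first is a subgroup of $H_9$, while the second has no Lipschitz injection into $H_9$.

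For examples of higher step, let $J_{s,n}$ ($s,n\ge1$) be the semidirect product of $\Z^n$ with the integer polynomials of degree at most $s$ in $n$ variables, on which $\Z^n$ acts by translation. It has rank $n+\binom{n+s}{n}$, and $J_{1,n}=H_{2n+1}$.

\begin{corollary}\label{cor:jet}
\begin{enumerate}
\item A group $\Ga$ of polynomial growth and rank at most $n$ acts translation-like on $J_{s,n}$ if and only if $d(\Ga)<d(J_{s,n})$.
\item If $s\ge n^2$, then $\Z^k$ acts translation-like on $J_{s,n}$ if and only if $k\le\rank(J_{s,n})-n$.
\end{enumerate}
In both cases the same condition characterizes the existence of a Lipschitz injection.
\end{corollary}

Thus no fixed surplus of rank and growth guarantees an injection, even of an abelian group. Finally, here is a case of Theorem \ref{thm:gap} which can be read off from the lower central series. The \emph{weights} $w_1\le\dots\le w_h$ of $\De$ are obtained by listing each $i\ge 1$ with multiplicity $\rank(\De_i/\De_{i+1})$.

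\begin{corollary}\label{cor:weights}
Let $\Ga\to\De$ be a Lipschitz injection of torsion free nilpotent groups. If $\Ga$ contains an undistorted $\Z^m$, then $d(\De)-d(\Ga)\ge\sum_{i=1}^m(w_i-1)$, where the $w_i$ are the weights of $\De$.
\end{corollary}

\paragraph{The obstruction.} For topological reasons, the image of a $k$-skeleton of $\widehat\La$ must meet an $(h-k)$-skeleton of $\widehat\De$, however we move them by bounded amounts. If the inequality fails, we can choose two random skeleta, at different scales, which miss each other. The idea of intersecting with a thin skeleton comes from Gromov's bounds for Hausdorff dimension and H\"older exponents in Carnot groups \cite{Gromov96}. Young used scaled skeleta to prove filling inequalities \cite{Young}.

\paragraph{The construction.} We refine a placement of many copies of a large piece of $\Ga$ in $\De$, one scale at a time. The refinement uses H\"older simplices, which we build in \S\ref{ss:holder} by the method that Wenger and Young \cite{WYholder} developed for $H_3$. The local lemma has been used before to build embeddings into Euclidean spaces \cite{KL,NN}. The additional difficulty here is that the orbits must cover each point of $\De$ exactly once, whereas H\"older simplices distribute mass very unevenly. We compensate for this by a fixed point argument.

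\paragraph{What remains open.} We do not obtain a criterion for all pairs. Corollary \ref{cor:heis} leaves some groups of degree $2n+1$ undecided; for instance, we do not know whether $H_3\times\Z^3$ acts translation-like on $H_7$. In the case of equal growth we use Theorem \ref{thm:CP} and do not reprove it.

\section{Background}
The letters $C$ and $c$ denote positive constants which may change from line to line. We write $\Sigma^k$ for the standard $k$-simplex and $B(x,R)$ for a closed ball. An \emph{$R$-net} is a maximal $R$-separated set.

\subsection{Nilpotent groups}
Let $G$ be a simply connected nilpotent Lie group, and let $\mathfrak g_i$ be the lower central series of its Lie algebra. Choose splittings $\mathfrak g_i=V_i\oplus\mathfrak g_{i+1}$ and an inner product making the $V_i$ orthogonal. Give $G$ the resulting left invariant Riemannian metric, and let $\delta_t$ act on $V_i$ by $t^i$. The weights of $G$ list each $i$ with multiplicity $\dim V_i$. If $G$ is Carnot we take the $V_i$ to be its layers. Then $\delta_t$ is an automorphism, and it multiplies a Carnot--Carath\'eodory metric $d_c$ by $t$. The metric $d_c$ is quasi-isometric to the Riemannian one.

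We use the following facts.
\begin{itemize}
\item (Guivarc'h \cite{Guivarch}.) If $R\ge1$ and $|\delta_{1/R}\Log g|\le A$, then $d(1,g)\le C(A)R$. In a group $\Ga$ of polynomial growth, $\#B(x,R)$ is comparable to $R^{d(\Ga)}$ for $R\geq 1$. For nilpotent $\Ga$, the degree $d(\Ga)$ is the sum of the weights.
\item (Pansu \cite{Pansu}.) If $\De$ is torsion free and nilpotent, then $(\De,d/L)$ converges as $L\to\infty$, in the pointed Gromov--Hausdorff sense, to the associated Carnot group $\De_\infty$ with a Carnot--Carath\'eodory metric.
\item (Higes--Peng \cite{HP}.) A group $\Ga$ of polynomial growth has asymptotic Assouad--Nagata dimension $r=\rank(\Ga)$. Thus for all large $R$ it has a cover of multiplicity at most $r+1$, by sets of diameter at most $R$, such that every ball of radius $cR$ lies in one of the sets.
\item (Wenger--Young \cite{WYjet}.) The Carnot group $\widehat{J_{s,n}}=J^s(\R^n)$ is \emph{Lipschitz $(n-1)$-connected}: for $k\le n$, each $A$-Lipschitz map $\partial\Sigma^k\to(J^s(\R^n),d_c)$ has a $CA$-Lipschitz extension to $\Sigma^k$.
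\end{itemize}

\subsection{Filling exponents}
Consider a family of maps $F_\bg$ from $\Sigma^k$ to a group, indexed by tuples $\bg=(g_0,\dots,g_k)$ of its elements. We call it \emph{coherent} if $F_{(g)}=g$, if $F_{g\bg}=gF_\bg$, and if the $i$-th face of $F_\bg$ is the map indexed by $\bg$ with $g_i$ deleted. No continuity in $\bg$ is required.

\begin{defn}\label{def:filling}
Let $h=\dim G$. Numbers $0=a_0<a_1\le\dots\le a_h$ are filling exponents for $G$ if there are a constant $C$ and a coherent family of Lipschitz maps $F_\bg:\Sigma^k\to G$, for $k\le h$ and $\bg\in G^{k+1}$, with the following property. If $R\ge1$ and $\diam\bg\le R$, then $F_\bg$ has image in $B(g_0,CR)$ and $k$-volume at most $CR^{a_k}$.
\end{defn}

Volumes are counted with multiplicity. Necessarily $a_1\ge1$.

\begin{lemma}\label{lem:exponents}
One may always take $a_k$ to be the sum of the $k$ largest weights. If $G$ is Carnot and Lipschitz $(n-1)$-connected, one may moreover replace $a_k$ by $k$ for all $k\le n$.
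\end{lemma}

\begin{proof}
For $R\ge1$ let $d_R$ be the left invariant Riemannian metric with norm $|\delta_{1/R}v|$. It decreases with $R$, and $d_R\le d_1/R$. In the coordinates $\delta_{1/R}\circ\Log$ the group law is a polynomial in $1/R\in[0,1]$. Hence, uniformly in $R$, a $d_R$-ball about $1$ of given radius is bounded in these coordinates, and $d_R$ is bilipschitz to the Euclidean metric on bounded sets.

By induction on $k$ we choose $F_\bg$ to be $C$-Lipschitz for $d_R$, where $R=\max(1,\diam\bg)$. It suffices to treat $g_0=1$. The faces already chosen form a $C$-Lipschitz map for $d_R$, and we cone it off in the above coordinates. The image lies in $B(1,CR)$ by Guivarc'h's estimate. The $k$-dimensional Jacobian of the identity $(G,d_R)\to(G,d_1)$ is at most $R$ raised to the sum of the $k$ largest weights. This proves the first claim.

For the second, use Lipschitz connectivity in dimensions $k\le n$ to make $F_\bg$ a $CR$-Lipschitz map for $d_c$. Its volume is at most $CR^k$. Since $d_R\le Cd_c/R$, the induction continues as before.
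\end{proof}

\paragraph{Cellular simplices.} Let $\La<G$ be a lattice. By a \emph{triangulation} of $G$ we mean the lift $Y$ of a smooth triangulation of $\La\backslash G$ with ordered vertices, such that $\La\subset Y^{(0)}$.

\begin{lemma}\label{lem:cellular}
If we consider only tuples in $\La$ and translations by $\La$, then in Definition \ref{def:filling} we may require that $F_\bg(\Sigma^k)\subset Y^{(k)}$.
\end{lemma}

\begin{proof}
We use the Federer--Fleming deformation for maps \cite[\S10.3]{Epstein}, \cite{White}. It says that a Lipschitz $k$-disc of volume $v$ with boundary in $Y^{(k-1)}$ is Lipschitz homotopic, relative to its boundary, to a disc in $Y^{(k)}$. The new disc and the homotopy have volume at most $Cv$, and points move at most $C$. Proceed by induction on $k$, one orbit of tuples at a time. Apply the deformation to the disc formed by $F_\bg$ and the homotopies already attached to its faces. That disc has volume at most $C(R^{a_k}+R^{a_{k-1}})\le CR^{a_k}$.
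\end{proof}

\subsection{Two probabilistic tools}
\paragraph{The local lemma.} Consider countably many independent random variables, each taking finitely many values, and countably many events, each depending on finitely many variables. Suppose that for each event $B$, the probabilities of $B$ and of the events sharing a variable with $B$ sum to at most $1/4$. Then some assignment of values avoids all the events. This follows from \cite[Lemma 5.1.1]{AS}, with weights $2\PP(B)$, and compactness.

\paragraph{Concentration.} Let $Z_1,\dots,Z_N$ have expectation zero and satisfy $|Z_i|\le b$. Suppose they can be split into $\chi$ classes, each consisting of independent variables. Then \cite{Janson}
\begin{equation}\label{eq:janson}
\PP\Big(\Big|\sum Z_i\Big|>t\Big)\le2\exp\left(-\frac{t^2}{2\chi Nb^2}\right).
\end{equation}

\section{Obstructing Lipschitz injections.}
In this section we prove Theorem \ref{thm:gap}. Fix its data, together with triangulations $X$ of $\widehat\La$ and $Y$ of $\widehat\De$. There are three steps.
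\begin{itemize}
\item A chain map $C_*(X)\to C_*(Y)$ which stays near $f$ cannot vanish in degree $k$.
\item The identity maps of $X$ and $Y$ can be replaced by random chain maps with sparse images.
\item If the inequality fails, these give a chain map near $f$ which does vanish in degree $k$.
\end{itemize}

\subsection{Controlled chain maps.}
All chains have coefficients in $\Z/2$, and all chain maps are required to preserve augmentation. Let $\cE_*(\La)$ be the standard complex, whose $j$-chains have basis $\La^{j+1}$. Let $X^*$ be the cell structure dual to $X$. The complexes $\cE_*(\La)$, $C_*(X)$ and $C_*(X^*)$ are free resolutions of the trivial $\La$-module $\Z/2$, so there are equivariant chain maps between any two of them. The same holds for $\De$. Call a chain map \emph{controlled} if it sends each cell to a chain within a uniformly bounded distance of that cell.

\begin{lemma}\label{lem:fund}
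Let $Z$ be $X$, $Y$, or one of their duals. A controlled chain map $\varphi:C_*(Z)\to C_*(Z)$ fixes the locally finite sum $[Z]$ of all top cells. It is nonzero in every degree $1\le k\le\dim Z$.
\end{lemma}

\begin{proof}
The complex $Z$ is contractible and cocompact. So a reduced cycle in a ball of radius $T$ bounds in the concentric ball of some radius depending only on $T$. By induction on degree, $\varphi$ is homotopic to the identity through a chain homotopy $H$ of bounded displacement. Then $\varphi[Z]-[Z]=\partial H[Z]+H\partial[Z]=0$, since $H$ vanishes on top cells. If $\varphi$ were zero in degree $k$, we could redefine it to be zero in all higher degrees. The result would be a controlled chain map which kills $[Z]$.
\end{proof}

For each simplex $s$ of $X$ choose $x_s\in\La$ within bounded distance of $s$. A chain map $J:C_*(X)\to C_*(Y)$ \emph{follows $f$} if $J(s)$ lies within a uniformly bounded distance of $f(x_s)$. An example is the composition
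$$f_\#:C_*(X)\longrightarrow\cE_*(\La)\overset{f}{\longrightarrow}\cE_*(\De)\longrightarrow C_*(Y),$$
because tuples of bounded diameter form finitely many orbits.

\begin{lemma}\label{lem:light}
A chain map $J$ which follows $f$ is nonzero in every degree $1\le k\le\rank(\La)$. In particular $\rank(\La)\le h$.
\end{lemma}

\begin{proof}
Choose $T$ so that $J(s')\subset B(f(x_s),T)$ whenever $s'$ is $s$ or a face of $s$. For a vertex $v$ of $Y$, let $U_v$ be the union of the closed simplices $s$ with $d(f(x_s),v)\le T$. Since $f$ is injective, their number is bounded independently of $v$. So the components of $U_v$ have uniformly bounded diameter. Choose a point of $\La$ within bounded distance of each component. For $s\subset U_v$, let $p_s(v)$ be the point chosen for the component containing $s$.

Define $\widetilde J(s)\in\cE_*(\La)$ by replacing each simplex $[v_0,\dots,v_j]$ of $J(s)$ with $(p_s(v_0),\dots,p_s(v_j))$. If $s'$ is a face of $s$ and $v$ is a vertex of $J(s')$, then $s'\subset s\subset U_v$, so $p_{s'}(v)=p_s(v)$. Hence $\widetilde J$ is a chain map. All points occurring in $\widetilde J(s)$ are within bounded distance of $s$. Composing with an equivariant map $\cE_*(\La)\to C_*(X)$, we obtain a controlled chain map which vanishes in every degree where $J$ does. Now apply Lemma \ref{lem:fund}.
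\end{proof}

\subsection{Random skeleta.}
We state the next lemma for $\La$; it applies equally to $\De$. Let $P$ be an $R$-net in $\La$. Let $(\xi_p)_{p\in P}$ be independent and uniform in $B(1,R)\subset\La$. Write $P_j$ for the set of tuples $\bp\in P^{j+1}$ of diameter at most $3R$.

\begin{lemma}\label{lem:skeleton}
Let $Z$ be $X$ or $X^*$, and fix $0\le j\le\dim Z$ and $T>0$. For large $R$, the $\xi_p$ determine a controlled chain map $\varphi:C_*(Z)\to C_*(Z)$ and sets $A_\bp\subset\La$, $\bp\in P_j$, such that the following hold with $C$ independent of $R$.
\begin{enumerate}
\item Every point of $\La$ within $T$ of a $j$-cell occurring in the image of $\varphi$ lies in some $A_\bp$.
\item $A_\bp$ depends only on $\xi_{p_0},\dots,\xi_{p_j}$, lies in $B(p_0,CR)$, and has at most $CR^{a_j}$ elements.
\item $\sum_{\bp\in P_j}\PP(x\in A_\bp)\le CR^{a_j-d(\La)}$ for every $x\in\La$.
\end{enumerate}
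\end{lemma}

\begin{proof}
The simplices of Lemma \ref{lem:cellular} induce an equivariant chain map $\cE_*(\La)\to C_*(X)$ in degrees up to $\dim X$. If $Z=X^*$, compose it with a fixed equivariant map to $C_*(X^*)$. Call the result $F_\#$. A simplex over which $F_\bg$ has nonzero degree is covered by $F_\bg$. Hence, for $\bg\in\La^{j+1}$ of diameter at most $5R$, the chain $F_\#(\bg)$ has at most $CR^{a_j}$ cells. Let $A(\bg)$ be the set of points of $\La$ within $T$ of these cells.

For $x\in\La$ choose $p(x)\in P$ within $R$ of $x$, and put $\pi(x)=p(x)\xi_{p(x)}$. Let $\varphi$ be the composition
$$C_*(Z)\longrightarrow\cE_*(\La)\overset{\pi}{\longrightarrow}\cE_*(\La)\overset{F_\#}{\longrightarrow}C_*(Z),$$
where the first map is equivariant and independent of $R$. For large $R$ it sends each cell to a sum of tuples of diameter at most $R$. So (1) and (2) hold with $A_\bp=A(p_0\xi_{p_0},\dots,p_j\xi_{p_j})$.

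Only boundedly many $\bp$ contribute to the sum in (3). Suppose $\bp$ has $m$ distinct entries. Each value $\bg$ of the random tuple has probability at most $CR^{-md(\La)}$, and these values lie in at most $CR^{(m-1)d(\La)}$ orbits of $\La$. By equivariance, each orbit contains at most $CR^{a_j}$ tuples with $x\in A(\bg)$. Multiplying the three bounds gives (3).
\end{proof}

\subsection{Separating the skeleta.}
\begin{proof}[Proof of Theorem \ref{thm:gap}]
Write $D=d(\Ga)$, $E=d(\La)$, $Q=d(\De)$, $a=a_k$ and $b=b_{h-k}$. Recall that $Q\ge D$. Let $L$ be large and define $R\ge L$ by
$$R^E=L^{Q-D+E}.$$
Suppose the inequality of the theorem fails. This says exactly that $R^aL^{b-Q}\to0$ as $L\to\infty$.

\paragraph{Counting preimages.} We claim that for each constant $A\ge1$ and every $y\in\De$,
\begin{equation}\label{eq:count}
\#\{x\in\La: d(f(x),y)\le AL\}\le C(A)R^E.
\end{equation}
Let $N$ be the left side, and count the pairs $(x,x')$ with $x$ in this set, $x'\in\Ga$ and $d_\Ga(x,x')\le L$. There are at least $cNL^D$ of them. Each $x'$ is mapped into $B(y,CL)$, so there are at most $CL^Q$ choices of $x'$. Since $\La$ is undistorted, each $x'$ is paired with at most $CL^E$ points $x$. Thus $N\le CL^{Q-D+E}$, as claimed.

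\paragraph{Choosing the skeleta.} Apply Lemma \ref{lem:skeleton} to $X$, in degree $k$ and at scale $R$, to obtain $\varphi$ and sets $A_\bp\subset\La$. Here take $T$ so that $x_s$ is always within $T$ of $s$. Independently, apply it to $Y^*$, in degree $h-k$ and at scale $L$, to obtain $\psi$ and sets $S_\bq\subset\De$. Here take $T$ so that $f(x_s)$ is within $T$ of the dual cell $\sigma^*$ whenever $\sigma$ occurs in $f_\#(s)$.

Let $B_{\bp\bq}$ be the event that $f(A_\bp)$ meets $S_\bq$. It depends on at most $h+2$ variables, and
$$\PP(B_{\bp\bq})\le\sum_{x\in\La}\PP(x\in A_\bp)\,\PP(f(x)\in S_\bq).$$
For fixed $\bp$, Lemma \ref{lem:skeleton} gives $\sum_\bq\PP(B_{\bp\bq})\le CR^aL^{b-Q}$. For fixed $\bq$, the same lemma and \eqref{eq:count} give
$$\sum_\bp\PP(B_{\bp\bq})\le CR^E\cdot R^{a-E}\cdot L^{b-Q}=CR^aL^{b-Q}.$$
Each variable belongs to boundedly many tuples. So for large $L$ the local lemma gives values of the variables for which no $B_{\bp\bq}$ occurs. Fix them.

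\paragraph{Conclusion.} For a simplex $\sigma$ of $Y$, let $\psi^t(\sigma)$ be the sum of the simplices $\tau$ such that $\sigma^*$ occurs in $\psi(\tau^*)$. The boundary maps of $Y$ and $Y^*$ are transposes of each other, so $\psi^t$ commutes with $\partial$. It preserves augmentation because $\psi$ fixes $[Y^*]$, and it is controlled. Therefore $J=\psi^t f_\#\varphi$ follows $f$.

By Lemma \ref{lem:light}, $J$ is nonzero in degree $k$. So there are a $k$-simplex $s$ occurring in the image of $\varphi$ and a simplex $\sigma$ of $f_\#(s)$ such that $\sigma^*$ occurs in the image of $\psi$. Then $x_s$ lies in some $A_\bp$ and $f(x_s)$ lies in some $S_\bq$. This is a contradiction.
\end{proof}

\section{Constructing translation-like actions.}
We now prove Theorem \ref{thm:action}. Write $D=d(\Ga)$, $Q=d(\De)$ and $r=\rank(\Ga)$. By hypothesis we may fix $\alpha$ with
$$D/Q<\alpha<k/b_k\qquad(1\le k\le r).$$
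In particular $\alpha<1$. The plan is the following.
\begin{itemize}
\item We construct coherent $\alpha$-H\"older simplices in $\De$.
\item We define balanced maps, which are fractional bijections with some room for adjustment.
\item We refine a balanced map from one scale to a smaller one, repeat this down to a bounded scale, and pass to a limit.
\end{itemize}

\subsection{H\"older simplices.}\label{ss:holder}
Let $G=\De_\infty$. Its Lie algebra has a homogeneous basis with rational structure constants. After the basis is multiplied by a suitable integer, its integer span exponentiates to a lattice $\La$ with $\delta_\lambda\La\subset\La$ for all positive integers $\lambda$. Fix a $\La$-invariant triangulation $Y$ of $G$. Make every simplex regular with side $1$, and give $Y^{(r)}$ its path metric, which is quasi-isometric to $d_c$. The next lemma follows the construction in \cite{WYholder}.

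\begin{lemma}\label{lem:selfsimilar}
There are an integer $\lambda\ge2$ and a map $\Phi:Y^{(r)}\to Y^{(r)}$ at bounded distance from $\delta_\lambda$ such that $\Lip(\Phi^i)\le CM^i$ for all $i$, where $M=\lambda^{1/\alpha}$.
\end{lemma}

\begin{proof}
Choose an equivariant map $v\mapsto x_v$ from $Y^{(0)}$ to $\La$. On the simplex $[v_0,\dots,v_k]$ let $\Phi_0$ be the map of Lemma \ref{lem:cellular} indexed by $(\delta_\lambda x_{v_0},\dots,\delta_\lambda x_{v_k})$. Then $\Phi_0$ is cellular, and $\Phi_0(\gamma y)=\delta_\lambda(\gamma)\Phi_0(y)$ for $\gamma\in\La$. Its volume on a $k$-simplex is at most $C\lambda^{b_k}$, with $C$ independent of $\lambda$.

We deform $\Phi_0$ to a piecewise linear cellular map $\Phi$ with the same equivariance and the following property:
\begin{quote}
For $k\geq 1$, each $k$-simplex $s$ contains finitely many disjoint simplices which are mapped onto $k$-simplices by similarities of ratio at most $M$. The rest of $s$ is mapped into $Y^{(k-1)}$.
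\end{quote}
Suppose $\Phi$ has been defined on $Y^{(k-1)}$, and is equivariantly homotopic to $\Phi_0$ within $Y^{(k-1)}$. Take one $k$-simplex $s$ from each orbit, and attach this homotopy to $\Phi_0|_s$ as a collar. All further homotopies are relative to $\partial s$.

By Rademacher's theorem and the area formula, we can choose an interior point in each $k$-simplex of $Y$ so that these points have $N\le C\lambda^{b_k}$ preimages in total, and the derivative at each preimage exists and is invertible. Make the map affine near each preimage, without creating new preimages. Then expand a small homothetic simplex about each chosen point to fill its $k$-simplex, pushing the remainder radially to the boundary. Now $N$ disjoint simplices in $s$ map affinely onto $k$-simplices, and the rest of $s$ maps into $Y^{(k-1)}$.

The interior of $s$ has room for $N$ disjoint regular simplices of side $cN^{-1/k}$. After an isotopy of $s$, the $N$ affine maps are therefore similarities of ratio at most $C\lambda^{b_k/k}$. This is at most $M$ when $\lambda$ is large. Relative simplicial approximation in $Y^{(k-1)}$ makes the map piecewise linear on the rest of $s$. This completes the induction.

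Equivariance shows that $\Phi$ is at bounded distance from $\delta_\lambda$ and is $B$-Lipschitz on every linear piece, for some $B\ge1$. Let $\ell_k(i)$ be the largest Lipschitz constant of $\Phi^i$ on a simplex of dimension at most $k$. Then $\ell_0(i)=0$, $\ell_k(0)\le1$, and
$$\ell_k(i)\le\max\{M\ell_k(i-1),\,B\ell_{k-1}(i-1)\}.$$
It follows that $\ell_r(i)\le B^rM^i$.
\end{proof}

\begin{lemma}\label{lem:extend}
There is a constant $C$ with the following property. Let $1\le k\le r$ and $0<\eps\le1$. If $u:\partial\Sigma^k\to G$ satisfies $d_c(u(t),u(t'))\le|t-t'|^\alpha+\eps$, then it has an extension $U:\Sigma^k\to G$ with $d_c(U(t),U(t'))\le C(|t-t'|^\alpha+\eps)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_\lambda$. Consecutive maps $\delta^{-i}\Phi^i$ are within $d_c$-distance $C\lambda^{-i}$ of each other. So they converge to a map $P:Y^{(r)}\to G$ with $d_c(P,\delta^{-i}\Phi^i)\le C\lambda^{-i}$ and $P\Phi=\delta P$. If $y$ and $y'$ are within $M^{-i}$ of each other, Lemma \ref{lem:selfsimilar} gives $d_c(Py,Py')\le C\lambda^{-i}$. Thus $P$ is uniformly $\alpha$-H\"older on sets of bounded diameter.

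The complex $Y^{(r)}$ is $(r-1)$-connected. Hence an $A$-Lipschitz map to it from the boundary of a unit cube of dimension at most $r$ has a $C(A)$-Lipschitz extension. Indeed, simplicial approximation reduces this to finitely many maps modulo $\La$.

By a bilipschitz change of variables, replace $\partial\Sigma^k$ with the boundary $S$ of a cube. Choose $\ell$ with $\lambda^{-\ell-1}<\eps\le\lambda^{-\ell}$. For $0\le i\le\ell$, divide $S$ into cubes of side comparable to $M^{-i}$. Their images under $\delta^iu$ have bounded diameter. Extending over these cubes one dimension at a time, we get a $CM^i$-Lipschitz map $u_i:S\to Y^{(r)}$ within distance $C$ of $\delta^iu$. We take $u_0$ to be constant. For $i<\ell$, the maps $\Phi u_i$ and $u_{i+1}$ are within distance $C$. In the same way we obtain a $CM^i$-Lipschitz homotopy
$$H_i:S\times[M^{-i-1},M^{-i}]\to Y^{(r)}$$
from $u_{i+1}$ to $\Phi u_i$.

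Define $U$ on $S\times[0,1]$ as follows. On the $i$-th layer put $U=\delta^{-i-1}PH_i$. At height $M^{-i}$ put $U=\delta^{-i}Pu_i$, which agrees with both adjacent layers. For $z<M^{-\ell}$ put $U(t,z)=u(t)$. Then
\begin{equation}\label{eq:collar}
d_c(U(t,z),u(t))\le Cz^\alpha.
\end{equation}
Since $M^\alpha=\lambda$, the map $U$ is also uniformly $\alpha$-H\"older on subsets of the $i$-th layer of diameter at most $CM^{-i}$.

Consider two points at distance $\theta$. If both heights are at most $2\max(\theta,M^{-\ell})$, then \eqref{eq:collar} and the hypothesis on $u$ give the bound $C(\theta^\alpha+\eps)$. Otherwise the points lie in the same or in adjacent layers, and the H\"older estimate applies. Finally, identify $S\times[0,1]$ with a collar in the cube, and extend $U$ by the constant $Pu_0$.
\end{proof}

\begin{prop}\label{prop:simplices}
There is a constant $C$ such that for each $K\ge1$ and all sufficiently large $L$ the following holds. There is a coherent family of maps $\sigma_\bg:\Sigma^k\to\De$, for $k\le r$ and $\bg\in\De^{k+1}$ of diameter at most $4L$, with
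$$d(\sigma_\bg(t),\sigma_\bg(t'))\le CL\left(|t-t'|^\alpha+1/K\right).$$
\end{prop}

\begin{proof}
Induct on $k$, and assume $g_0=1$. The faces define a map on $\partial\Sigma^k$ which satisfies such an inequality. By Pansu's theorem, for large $L$ the balls of any fixed radius in $(\De,d/L)$ and $(G,d_c)$ are isometric up to an additive error $1/K$. Transfer the boundary map to $G$, extend it by a dilated version of Lemma \ref{lem:extend}, transfer it back, and restore the boundary values. The constants, and the radius of the ball needed, do not depend on $K$.
\end{proof}

\subsection{Balanced maps.}
We regard probability measures on $\De$ as functions. For $y\in\De$, let $\nu^L_y$ be the probability measure proportional to $(L-d(y,\cdot))_+$. Then $\nu^L_y\le CL^{-Q}$, and $\sum_y\nu_y^L\equiv1$ by symmetry.

\begin{defn}
A map $g$ from a countable set $X$ to $\De$ is balanced at scale $L$ if there are probability measures $(\rho_x)_{x\in X}$ with
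$$\tfrac12\nu^L_{g(x)}\le\rho_x\le\tfrac32\nu^L_{g(x)}\qquad\text{and}\qquad\sum_{x\in X}\rho_x\equiv1.$$
\end{defn}

A bijection is balanced at every scale. A balanced map satisfies
\begin{equation}\label{eq:rough}
\tfrac12\le\sum_x\nu^L_{g(x)}\le2.
\end{equation}
The upper bound in \eqref{eq:rough} implies that a ball of radius $L$ contains $g(x)$ for at most $CL^Q$ points $x$. We say that a finitely supported function on $\De$ is \emph{neutral} if its values sum to zero. The next lemma lets us absorb small neutral errors.

\begin{lemma}\label{lem:absorb}
For each $T\ge1$ there is $\eps(T)>0$ such that the following holds for all large $L$. Let $g$ satisfy \eqref{eq:rough}, and let $(z_i)$ be a locally finite family of points of $\De$. Let $e_i$ be a neutral function supported in $B(z_i,TL)$, and suppose that $\sum_{z_i\in B}\|e_i\|_\infty\le\eps(T)$ for every ball $B$ of radius $L$. Then there are neutral functions $\tau_x$ with
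$$|\tau_x|\le\tfrac12\nu^L_{g(x)}\qquad\text{and}\qquad\sum_x\tau_x=\sum_ie_i.$$
For fixed $g$ and $(z_i)$, each $\tau_x$ is a linear function of finitely many $e_i$.
\end{lemma}

\begin{proof}
For a small constant $c_0$, let $X(y)=\{x:d(g(x),y)\le(1-2c_0)L\}$. The other points $x$ contribute at most $Cc_0\le1/4$ to $\sum_x\nu_{g(x)}^L(y)$. Hence $\#X(y)\ge cL^Q$. For $x\in X(y)$ we have $\nu^L_{g(x)}\ge cL^{-Q}$ on $B(y,c_0L)$. So if a neutral function $e$ supported in that ball is shared equally among the points of $X(y)$, the share of $x$ is bounded by $C\|e\|_\infty\nu^L_{g(x)}$.

It remains to split $e_i$ into such functions. Partition $B(z_i,TL)$ into at most $C(T)$ pieces, each lying in a ball $B(y,c_0L/2)$. Let $m_y$ be the sum of $e_i$ over the piece, and let $\omega_y$ be the uniform probability measure on that ball. Subtracting $m_y\omega_y$ from the restriction of $e_i$ to the piece leaves a neutral function. The total subtracted is $\sum m_y(\omega_y-\omega_{z_i})$, since $\sum m_y=0$. Write each term as a telescoping sum along a chain from $z_i$ to $y$ with at most $C(T)$ steps of length at most $c_0L/2$.

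This expresses $e_i$ linearly as a sum of at most $C(T)$ neutral functions. Each is supported in a ball of radius $c_0L$ and is bounded by $C\|e_i\|_\infty$. Share them all out. The total $\tau_x$ received by $x$ is bounded by $C(T)\eps(T)\nu^L_{g(x)}$, and we choose $\eps(T)$ accordingly.
\end{proof}

\subsection{Passing to a smaller scale.}
Let $X$ be a countable disjoint union of copies of a finite set $F\subset\Ga$. Each copy has the metric induced from $\Ga$, and different copies are at infinite distance. Call $g:X\to\De$ \emph{$(R,L)$-good} if it is balanced at scale $L$ and
$$d(x,x')\le R\quad\Longrightarrow\quad d(g(x),g(x'))\le L.$$

\begin{prop}\label{prop:refine}
There are $\mu,\kappa>1$ and $j_0\geq 0$, independent of $X$ and $F$, such that for $j>j_0$ every $(\mu^j,\kappa^j)$-good map is at bounded distance from a $(\mu^{j-1},\kappa^{j-1})$-good map.
\end{prop}

\begin{proof}
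Let $g$ be $(R,L)$-good, with $R$ and $L$ large, and let $(\rho^0_x)$ witness that it is balanced. We construct a random map $g'$ using two parameters $\eta\le1/2$ and $K\ge2$, where $1/\eta$ is an integer. We shall choose $\eta$ first, then $K$, and finally $j_0$. Until $K$ is chosen, constants are independent of $\eta$ and $K$.

\paragraph{Random barycentric coordinates.} By the theorem of Higes and Peng, there are $C/R$-Lipschitz functions $\psi_v:X\to[0,1]$ whose supports are nonempty and have diameter at most $R$, such that at each point at most $r+1$ of them are nonzero and at least one equals $1$. (Truncate the rescaled distances to the complements of the covering sets, and restrict to each copy of $F$.) Fix an ordering of the indices $v$.

Let the $\xi_v$ be independent and uniform in $\{1+\eta,1+2\eta,\dots,2\}$, and put $u_v=\xi_v\psi_v$. Let $t(x)$ be the probability vector with $t_v(x)$ proportional to
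$$\Big(u_v(x)-(1-\eta)\max_wu_w(x)\Big)_+.$$
These numbers sum to at least $\eta$, so $t$ is $C/(\eta R)$-Lipschitz into $\ell^1$. Let $v(x)$ be the first index which maximizes $u_v(x)$, and put $p_{xv}=\PP(v(x)=v)$.

If $t_v(x)$ and $t_w(x)$ are both positive, with $v\ne w$, then $u_v(x)/u_w(x)$ lies between $1-\eta$ and $(1-\eta)^{-1}$. Given $\xi_w$, this leaves boundedly many values for $\xi_v$. Hence
\begin{equation}\label{eq:tie}
\PP\big(t(x)\text{ is not concentrated at }v(x)\big)\le C\eta.
\end{equation}

\paragraph{The random map.} Let $\mathcal K$ be the set of families $\rho=(\rho_x)$ of probability measures with $\rho_x\le2\nu^L_{g(x)}$. It is convex, and it is compact in the product topology. Given $\rho\in\mathcal K$, put
$$\bar\rho_v=\frac{\sum_xp_{xv}\rho_x}{\sum_xp_{xv}}.$$
If the denominator vanishes, put instead $\bar\rho_v=\rho_x$ for a fixed $x\in\supp\psi_v$. Choose points $y_v\in\De$ with laws $\bar\rho_v$, independently of each other and of the $\xi_w$. Then
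\begin{equation}\label{eq:mass}
\sum_x\law(y_{v(x)})=\sum_v\sum_xp_{xv}\bar\rho_v=\sum_x\rho_x.
\end{equation}
We have $d(y_v,g(x))\le2L$ whenever $\psi_v(x)>0$. So Proposition \ref{prop:simplices} allows us to define
$$g'(x)=\sigma_{(y_{v_0},\dots,y_{v_k})}\big(t_{v_0}(x),\dots,t_{v_k}(x)\big),$$
where $v_0<\dots<v_k$ is the support of $t(x)$. In every outcome $d(g'(x),g(x))\le CL$.

\paragraph{Making the expected density constant.} Condition on the $\xi_v$, so that $t(x)$ is fixed. Each value of $(y_{v_0},\dots,y_{v_k})$ has probability at most $CL^{-(k+1)Q}$. These values lie in at most $CL^{kQ}$ orbits of $\De$. By equivariance, exactly one tuple in each orbit gives a prescribed value of $g'(x)$. Thus the conditional law of $g'(x)$ is bounded by $CL^{-Q}$, as is that of $y_{v(x)}$. The two points coincide outside the event in \eqref{eq:tie}. Therefore the neutral function
$$e_x(\rho)=\law(g'(x))-\law(y_{v(x)})$$
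is supported in $B(g(x),CL)$ and satisfies $\|e_x(\rho)\|_\infty\le C\eta L^{-Q}$.

Fix $\eta$ so small that Lemma \ref{lem:absorb} applies to these functions, with centers $g(x)$, for every $\rho$ and $K$. It gives functions $\tau_x(\rho)$. The map $\rho\mapsto(\rho_x^0-\tau_x(\rho))_x$ sends $\mathcal K$ to itself. It is continuous, because each $\tau_x(\rho)$ is a polynomial in finitely many coordinates of $\rho$. By the Schauder--Tychonoff theorem it has a fixed point, which we use from now on. By \eqref{eq:mass},
\begin{equation}\label{eq:exact}
\sum_x\law(g'(x))=\sum_x\rho_x+\sum_xe_x(\rho)=\sum_x\rho_x^0\equiv1.
\end{equation}

\paragraph{The new scales.} Suppose that $d(x,x')\le c_1\eta K^{-1/\alpha}R$, where $c_1$ is so small that this implies $\|t(x)-t(x')\|_1\le K^{-1/\alpha}$. Normalize the coordinatewise minimum of $t(x)$ and $t(x')$. The result lies in a common face of their simplices, within $K^{-1/\alpha}$ of both. So Proposition \ref{prop:simplices} gives $d(g'(x),g'(x'))\le C_1L/K$ in every outcome, for a constant $C_1$. Put
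$$\mu=\frac{K^{1/\alpha}}{c_1\eta},\qquad\kappa=\frac{K}{C_1}.$$
Since $D/\alpha<Q$, we may fix $K$ so large that $\mu,\kappa>1$ and $\mu^D<\kappa^Q$. Now let $R=\mu^j$, $L=\kappa^j$ and $L'=\kappa^{j-1}$. It remains to find an outcome in which $g'$ is balanced at scale $L'$. From here on constants may depend on $\eta$ and $K$, but not on $j$.

\paragraph{Controlling the fluctuations.} Partition $X$ into sets $X_z$, indexed by an $L$-net in $\De$, with $g(X_z)\subset B(z,L)$. The function
$$E_z=\sum_{x\in X_z}\left(\nu^{L'}_{g'(x)}-\mathbb E\,\nu^{L'}_{g'(x)}\right)$$
is neutral and is supported in $B(z,CL')$. By \eqref{eq:exact},
$$\sum_x\nu^{L'}_{g'(x)}=1+\sum_zE_z.$$
Suppose that $\|E_z\|_\infty\le\eps$ for all $z$, where $\eps$ is a sufficiently small constant. Then $g'$ satisfies \eqref{eq:rough} at scale $L'$, and Lemma \ref{lem:absorb} applies to the $E_z$. With the resulting functions $\tau'_x$, the measures $\nu^{L'}_{g'(x)}-\tau'_x$ show that $g'$ is balanced at scale $L'$.

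Each value $E_z(y)$ is a sum of at most $CL^Q$ terms of expectation zero and size at most $CL^{-Q}$. The term of $x$ depends only on the pairs $(\xi_v,y_v)$ with $x\in\supp\psi_v$. Color $X$ with at most $CR^D$ colors so that points of the same color are more than $R$ apart. Terms of one color are then independent. By \eqref{eq:janson} and a union bound over $y$,
$$\PP(\|E_z\|_\infty>\eps)\le CL^Q\exp(-cL^Q/R^D)=C\kappa^{Qj}\exp\big(-c(\kappa^Q/\mu^D)^j\big).$$
This tends to zero as $j\to\infty$. The events for $z$ and $z'$ share a variable only if $d(z,z')\le3L$, which leaves boundedly many $z'$ for each $z$. So for large $j$ the local lemma gives an outcome avoiding all of them.
\end{proof}

\subsection{From balanced maps to actions.}
\begin{proof}[Proof of Theorem \ref{thm:action}]
Let $F\subset\Ga$ be finite and nonempty. Since $\De$ surjects onto $\Z$, it has a normal subgroup $\De'$ of index $\#F$. Choose a bijection $\omega$ from $F$ to a set of coset representatives. Put $X=\De'\times F$ and $g(\gamma,x)=\gamma\,\omega(x)$. This is a bijection $X\to\De$, and it is $(\mu^j,\kappa^j)$-good for all large $j$.

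Repeated use of Proposition \ref{prop:refine} gives a $(\mu^{j_0},\kappa^{j_0})$-good map at bounded distance from $g$. The measures which balance it form a doubly stochastic matrix on $X\times\De$, with finitely many nonzero entries in each row and column. By Hall's theorem, the support of this matrix contains the graph of a bijection $\phi:X\to\De$. This bijection is at bounded distance from $g$. It sends adjacent points to points at distance at most $C_2=3\kappa^{j_0}$, and $C_2$ does not depend on $F$.

Given an integer $N$, call $x\in F$ \emph{deep} if $B(x,N)\subset F$, and in that case call the points $\phi(\gamma,x)$ deep too. Since $\Ga$ is amenable, we may choose $F$ so that the proportion $\theta$ of its points which are not deep satisfies $\theta\,\#B(1_\De,N)<1$. Because $\phi$ is at bounded distance from $g$, the points of $\De$ which are not deep have density $\theta$ along any F\o lner sequence. Their $N$-neighborhood therefore cannot be all of $\De$. After a left translation of $\phi$, we may assume that every point of $B(1_\De,N)$ is deep.

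For $y=\phi(\gamma,x)\in B(1_\De,N)$ and $u\in B(1_\Ga,N)$, put
$$u*_Ny=\phi(\gamma,xu^{-1}).$$
Then $d(y,u*_Ny)\le C_2\,d(1_\Ga,u)$, and $u*_Ny=y$ exactly when $u=1_\Ga$. Moreover $u*_N(u'*_Ny)=(uu')*_Ny$ whenever both sides are defined. By a diagonal argument, there is a subsequence along which $u*_Ny$ is eventually constant for every $u$ and $y$. The limit is a translation-like action of $\Ga$ on $\De$.
\end{proof}

\section{Examples.}
When we apply Theorems \ref{thm:CP} and \ref{thm:gap} to a group of polynomial growth, we first pass to a torsion free nilpotent subgroup of finite index.

\begin{proof}[Proof of Corollary \ref{cor:heis}]
By Lemma \ref{lem:exponents} and the theorem of Wenger and Young, the real Heisenberg group has filling exponents $b_k=k$ for $k\le n$ and $b_k=k+1$ for $k>n$. The inequality $d(\Ga)b_k<k(2n+2)$ holds for $k\le n$ when $d(\Ga)\le2n+1$. It holds for $k>n$ when $d(\Ga)\le2n$, because then $2n(k+1)<k(2n+2)$. Since $\rank(\Ga)\le d(\Ga)$, Theorem \ref{thm:action} gives both existence statements.

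If $\Ga$ injects and contains an undistorted $\La=\Z^{n+2}$, then Theorem \ref{thm:gap} with $k=n+1$ gives
$$2n+2-d(\Ga)\ge(n+2)\left(\frac{n+2}{n+1}-1\right)>1.$$
Hence $d(\Ga)\le2n$. This excludes in particular every $\Z^k$ with $k\ge2n+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jet}]
Put $m=\binom{n+s}{n}$ and $Q=d(J_{s,n})$. The rank is $n+m$, and we may take $b_k=k$ for $k\le n$. In (1), existence follows from Theorem \ref{thm:action}. Conversely, a group of rank at most $n$ has a cone of smaller dimension than that of $J_{s,n}$. So an injection forces $d(\Ga)<Q$ by Theorem \ref{thm:CP}.

For (2), the polynomials form a subgroup $\Z^m$, so $\Z^k$ acts for $k\le m$. A monomial of degree $i$ has weight $s+1-i$, and so
$$Q-n=\binom{n+s+1}{n+1}=\frac{m(n+s+1)}{n+1}.$$
Suppose that $\Z^k$ injects, with $k\ge m$. Inequality \eqref{eq:necessary} in degree $m$ gives $m/k\ge1-n/Q$, that is,
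$$k\le m+\frac{n(n+1)}{n+s+1}.$$
When $s\ge n^2$ the last term is less than $1$, so $k=m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
Apply Theorem \ref{thm:gap} with $\La=\Z^m$ and $k=a_k=m$. By Lemma \ref{lem:exponents} we may take $d(\De)-b_{h-m}=w_1+\dots+w_m$.
\end{proof}

\end{document}
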